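\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title{Light-cone renormalization of the cubic stochastic wave equation\\ with rougher than white noise}
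\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cubic wave equation on $\T^2$ forced by $\alpha$ spatial derivatives of space-time white noise. Li and Ren proved local well-posedness under Wick renormalization for $\alpha<\frac38$. We extend the range to $\alpha<\frac5{12}$ by adding one explicit linear counterterm, supported on the backward light cone. The counterterm is necessary: for $\frac38\le\alpha<\frac5{12}$ the Wick-ordered approximations undergo norm inflation, and a further mass renormalization does not keep the remainder bounded. For $\alpha\ge\frac5{12}$ the second Picard iterate diverges.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the cubic stochastic nonlinear wave equation (SNLW) on $\T^2=(\R/2\pi\Z)^2$:
\begin{equation}\label{SNLW}
\begin{cases}
(\partial_t^2+1-\Delta)u=-u^3+\jb{\nabla}^\alpha\xi,\\
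(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
Here $\jb\nabla=\sqrt{1-\Delta}$, and $\xi=\sum_{n\in\Z^2}e^{in\cdot x}\dot\beta_n$ is space-time white noise. The $\beta_n$ are Brownian motions with $\E|\beta_n(t)|^2=|t|$, complex for $n\neq0$ and independent apart from $\beta_{-n}=\bar\beta_n$. The linear solution has spatial regularity just below $-\alpha$, so for $\alpha\ge0$ the cube must be renormalized. We ask for which $\alpha$ this can be done, and with which counterterms.

Gubinelli, Koch and Oh \cite{GKO18} treated $\alpha=0$ by Wick ordering and an expansion around the linear solution, as in \cite{Bou96,DD03}. For the quadratic equation, Oh and Okamoto \cite{OO21} proved local well-posedness for $\alpha<\frac12$ and showed that the second Picard iterate has divergent variance for $\alpha\ge\frac12$. See also \cite{Dey20} for fractional noise, and \cite{OT26,LLLOT26} for the meaning of such variance blowup and for results beyond it. In three dimensions, paracontrolled expansions, random operators and lattice counting were developed in \cite{GKO24,Bri24,OWZ22,BDNY24}. The last three papers use the random tensors of Deng, Nahmod and Yue \cite{DNY22}.

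The closest work, and to our knowledge the best result for \eqref{SNLW}, is that of Li and Ren \cite{LR25}. They prove local well-posedness of the Wick-ordered equation for $\alpha<\frac38$, with data of regularity $s>\max(\frac14,2\alpha-\frac14)$. They construct the second Picard iterate for all $\alpha<\frac5{12}$. However, their bounds for the quintic symbol and for the quadratic random operator both stop at $\frac38$. They identify the first-chaos part of the quintic symbol as needing further renormalization, and suggest subtracting a constant from it. We show that the divergence is non-local, remove it, and solve the equation in the remaining range $\frac38\le\alpha<\frac5{12}$.

\subsection{Overview of the analysis}

Fix a non-increasing, left-continuous $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $(2,\infty)$. The sharp cutoff $\mathbf 1_{[0,1]}$ is allowed. For $N\in\mathbf N$ put $\xi_N=\chi(|\nabla|/N)\xi$. The Duhamel operator is
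\[
\J F(t,x)=\int_0^t\frac{\sin((t-t')\jb\nabla)}{\jb\nabla}F(t',x)\,dt'
=\int_0^t\!\!\int_{\R^2}G(t-t',y)F(t',x-y)\,dy\,dt',
\]
where $G(\tau,y)=\mathbf 1_{|y|<\tau}\cos\big(\sqrt{\tau^2-|y|^2}\big)/\big(2\pi\sqrt{\tau^2-|y|^2}\big)$. Define
\[
\Psi_N=\J(\jb\nabla^\alpha\xi_N),\qquad C_N(t,t',x)=\E[\Psi_N(t,x)\Psi_N(t',0)],\qquad \sigma_N(t)=C_N(t,t,0).
\]
The Wick powers are $\wick{\Psi_N^2}=\Psi_N^2-\sigma_N$ and $\wick{\Psi_N^3}=\Psi_N^3-3\sigma_N\Psi_N$. The second Picard iterate is $-Y_N$, where $Y_N=\J(\wick{\Psi_N^3})$.

Both thresholds can be guessed from the light cone. At distance $z$ from it, the limiting covariance $C$ behaves like $z^{1/2-2\alpha}$, and $G$ like $z^{-1/2}$. The kernel $C^2G$, which arises when the equation is iterated twice, is therefore integrable only for $\alpha<\frac38$. The kernel $C^3$, which governs the variance of $Y$, is integrable only for $\alpha<\frac5{12}$. Light-cone singularities of covariances are also the basis of Zine's analysis of the hyperbolic sine-Gordon model \cite{Zin25}.

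\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Range of $\alpha$ & Renormalization & Outcome\\\hline
$(0,\frac38)$ & Wick & well-posed \cite{LR25}\\\hline
$[\frac38,\frac5{12})$ & Wick and light cone & well-posed (Theorem \ref{thmA})\\\hline
$[\frac38,\frac5{12})$ & Wick, or Wick and mass & divergent (Theorem \ref{thmB})\\\hline
$[\frac5{12},\infty)$ & any & $Y_N$ diverges (Theorem \ref{thmC})\\\hline
\end{tabular}
\caption{Renormalization and outcome in each range of $\alpha$.}
\end{table}

\subsection{The renormalized SNLW}

Define the light-cone operator
\[
\K u(t,x)=\int_0^t\frac{(t')^2}{\sqrt{t-t'}}\;\frac1{2\pi}\int_0^{2\pi}u\big(t',x-(t-t')(\cos\vartheta,\sin\vartheta)\big)\,d\vartheta\,dt'.
\]
On the mode $k$ the circular mean is multiplication by the Bessel function $J_0((t-t')|k|)$. (The same function occurs in a limiting covariance in \cite{LLLOT26}.) Set
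\begin{equation}\label{gamma}
F_N(z)=\int_0^\infty\chi(\lambda/N)^2\lambda^{2\alpha-\frac32}\cos\big(\lambda z+\tfrac\pi4\big)\,d\lambda,
\qquad
\gamma_N=\frac{9\pi}{\sqrt2}\int_0^1\frac{F_N(z)^2}{\sqrt z}\,dz .
\end{equation}
We shall see that $\gamma_N$ grows like $\log N$ for $\alpha=\frac38$, and like $N^{4\alpha-3/2}$ for $\frac38<\alpha<\frac5{12}$. The renormalized equation, always with initial data $(u_0,u_1)$, is
\begin{equation}\label{ren}
(\partial_t^2+1-\Delta)u_N=-u_N^3+3\sigma_Nu_N-\gamma_N\K u_N+\jb\nabla^\alpha\xi_N .
\end{equation}
We compare it with the locally renormalized equation
\begin{equation}\label{loc}
(\partial_t^2+1-\Delta)u_N=-u_N^3+3\sigma_Nu_N+a_N(t)u_N+\jb\nabla^\alpha\xi_N ,
\end{equation}
which is the Wick-ordered equation when $a_N=0$.

\subsection{The rough/regular decomposition}

We write $u_N=\Psi_N-Y_N+v_N$. Multiplication by $\wick{\Psi^2}$ needs an input of regularity above $2\alpha-\frac14$, and after applying $\J$ it returns regularity below $\frac54-2\alpha$. These numbers cross at $\alpha=\frac38$. We therefore split the multiplication operator into a part that raises frequencies and a part that does not, in the spirit of the paracontrolled ansatz of \cite{GKO24,Bri24}. Only one composition of the two parts is ill defined, and the divergence of its expectation is cancelled by $\gamma_N\K$.

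The stochastic estimates rest on a counting lemma that decays away from the light cone. It gives $Y$ the regularity $\frac32-3\alpha-$, a quarter of a derivative more than in \cite{LR25}. Our proofs do not rely on the estimates of that paper.

\section{Main results}

Except in Theorem \ref{thmC}, we fix
\begin{equation}\label{par}
\tfrac38\le\alpha<\tfrac5{12},\qquad 2\alpha-\tfrac14<s<1-\alpha,\qquad r=1-s .
\end{equation}
Such an $s$ exists exactly because $\alpha<\frac5{12}$, and then $\alpha<r<\frac12<s$. We also fix $\alpha'\in(\alpha,r)$ and $s'\in(2\alpha-\frac14,s)$. We put $b=\frac12+\delta$ and $b'=\frac12-10\delta$, where $\delta>0$ is small enough in terms of these parameters. Let $\cH^s=H^s\times H^{s-1}$. The Bourgain spaces $\X^{s,b}$ and their restrictions $\X_T^{s,b}$ to $[0,T]$ are recalled in Section \ref{sec:prelim}.

\subsection{Main theorems}

\begin{theoremA}[Pathwise local well-posedness]\label{thmA}
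Assume \eqref{par} and let $(u_0,u_1)\in\cH^s$. Almost surely there is $T\in(0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] For each $N$, equation \eqref{ren} has a unique solution $u_N=\Psi_N-Y_N+v_N$ with $v_N\in\X^{r,b}_T$.
\item[(ii)] The $v_N$ converge in $\X^{r,b}_T$ to a limit $v$. For every $\eps>0$, $(u_N,\partial_tu_N)$ converges in $C([0,T];\cH^{-\alpha-\eps})$ to $(u,\partial_tu)$, where $u=\Psi-Y+v$. The limit does not depend on $\chi$.
\item[(iii)] One has $v=y+w$, where $(y,w)$ is the unique solution of \eqref{sys} in $\X_T^{r,b}\times\X_T^{s,b}$. It is a locally Lipschitz function of the initial data and of the enhanced data $\Xi$ defined below.
\end{enumerate}
\end{theoremA}

Together with \cite{LR25}, this gives local well-posedness for all $0<\alpha<\frac5{12}$. The condition $s>2\alpha-\frac14$ on the data continues the one in \cite{LR25}.

\begin{theoremA}[Failure of local renormalization]\label{thmB}
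Assume \eqref{par} and let $(u_0,u_1)\in\cH^s$.
\begin{enumerate}
\item[(i)] Suppose that $a_N=0$ and $\hat u_0(k)\ne0$ for some $k\in\Z^2$. There are deterministic times $T_N\to0$ such that, almost surely, the solution of \eqref{loc} exists on $[0,T_N]$ for large $N$ and $|\partial_t\hat u_N(T_N,k)|\to\infty$.
\item[(ii)] Suppose that the $a_N$ lie in a fixed finite-dimensional subspace of $L^\infty(0,1)$. Almost surely, there is no $T\in(0,1]$ and no subsequence along which \eqref{loc} has solutions on $[0,T]$ with $u_N-\Psi_N+Y_N$ bounded in $\X^{r,b}_T$.
\end{enumerate}
\end{theoremA}

Thus $\frac38$ is the exact limit of Wick renormalization, for every cutoff $\chi$ as above.

\begin{theoremA}[Variance blowup]\label{thmC}
Let $\alpha\ge\frac5{12}$ and $t\in(0,1]$. For large $N$,
\[
\E|\hat Y_N(t,0)|^2\gtrsim_t
\begin{cases}\log N,&\alpha=\frac5{12},\\ N^{6\alpha-\frac52},&\alpha>\frac5{12},\end{cases}
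\]
and $|\hat Y_N(t,0)|\to\infty$ in probability.
\end{theoremA}

Consequently, for $\alpha\ge\frac5{12}$ no choice of counterterms makes both $u_N$ and $u_N-\Psi_N+Y_N$ converge in $C([0,T];\mathcal D')$. In this sense the range of Theorem \ref{thmA} is optimal. It is the notion of sharpness used in \cite{OO21}, called mild ill-posedness in \cite{OT26}. We do not prove that $u_N$ itself diverges when $\alpha\ge\frac5{12}$.

\subsection{Limit theorems}

The letters $K,L,M,M_j$ denote dyadic numbers $1,2,4,\dots$. Let $P_M$ be the spatial Fourier projection onto $\cA_M=\{n:M\le\jb n<2M\}$. We usually omit the index $N$. Let $A$ be multiplication by $\wick{\Psi^2}$, and let $Q$ be the operator obtained from $\J$ by replacing the kernel $G$ with $C^2G$. Define
\begin{gather*}
A^\uparrow=\sum_{K>M}P_KAP_M,\qquad A^\downarrow=\sum_{K\le M}P_KAP_M,\\
B=A^\downarrow\J A^\uparrow-2Q,\qquad U=A^\downarrow Y-6Q\Psi,\qquad R=18Q-\gamma_N\K .
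\end{gather*}
The enhanced data set $\Xi_N$ consists of the following objects, measured in the indicated spaces over the time interval $[0,1]$:
\begin{align*}
&(\Psi,\partial_t\Psi)\in C_t(W^{-\alpha',\infty}\times H^{-\alpha'-1}),
&&(Y,\partial_tY)\in(\X^{\frac14,b}\cap L^4_{t,x})\times C_tH^{-\frac34},\\
&\Psi Y,\ \Psi Y^2\in L^2_tW^{-\alpha',\infty},
&&U\in\X^{-r,-b'},\\
&A^\uparrow\in\cL(\X^{\frac14,b};\X^{-s,-b'}),
&&A^\downarrow\in\cL(\X^{s',b};\X^{-r,-b'}),\\
&B\in\cL(\X^{\frac14,b};\X^{-r,-b'}),
&&R\in\cL(L^2_tH^{-\alpha'};L^2_tH^{-r}).
\end{align*}
The four operators are causal: the output on $[0,T]$ depends only on the input on $[0,T]$. They therefore act on the restriction spaces, with no larger norms.

\begin{propositionA}\label{propD}
Almost surely, $\Xi_N$ converges in these spaces to a limit $\Xi$ that does not depend on $\chi$.
\end{propositionA}

\subsection{Limit remainder equations}

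Let $u^\lin$ be the free solution with data $(u_0,u_1)$. Write $v=y+w$ and $u=\Psi-Y+v$. The remainder system is
\begin{equation}\label{sys}
\begin{cases}
y=-3\J A^\uparrow(v-Y),\\[2pt]
w=u^\lin+\J\big[3U+9B(v-Y)-3A^\downarrow w-\cN(v)+Ru\big],
\end{cases}
\end{equation}
where $\cN(v)=3\Psi v^2-6(\Psi Y)v+3(\Psi Y^2)+(v-Y)^3$.

\section{The renormalized model and regularity analysis}

\subsection{Derivation of the remainder system}\label{sec:derive}

Fix $N$. The operators $A^\uparrow$ and $A^\downarrow$ are bounded on $L^2_{t,x}$, since $P_KAP_M=0$ unless $K\sim M$ or $K,M\lesssim N$. Equation \eqref{ren} reads
\begin{equation}\label{veq}
v=u^\lin-\J\big[3A(v-Y)+\cN(v)+\gamma_N\K u\big].
\end{equation}
If $y=-3\J A^\uparrow(v-Y)$ and $w=v-y$, then
\[
-3A^\downarrow(v-Y)=3A^\downarrow Y+9A^\downarrow\J A^\uparrow(v-Y)-3A^\downarrow w
=3U+9B(v-Y)-3A^\downarrow w+18Qu .
\]
Hence \eqref{veq} is equivalent to \eqref{sys} with data $\Xi_N$. Likewise, \eqref{loc} is equivalent to \eqref{sys} with $\J(\gamma_N\K u+a_Nu)$ added to the right side of the second line.

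\subsection{The divergence on the light cone}

Throughout this subsection $0\le t'<t\le1$ and $\tau=t-t'$. We write $O_*(g)$ for a quantity that is $O(g)$ uniformly in $N$ and converges pointwise, as $N\to\infty$, to a limit independent of $\chi$. By dominated convergence, such bounds may be integrated.

\begin{proposition}\label{prop:cone}
On the mode $k$, the operator $R_N$ has a time kernel $R_N(t,t',k)=O_*(\tau^{-2/3})$, uniformly in $k$. Moreover, for some $c=c(\alpha,\chi)>0$, we have $\gamma_N/\log N\to c$ if $\alpha=\frac38$, and $\gamma_N/N^{4\alpha-3/2}\to c$ if $\alpha>\frac38$.
\end{proposition}

\begin{proof}
The function $\chi^2$ is an average of the functions $\mathbf 1_{[0,\lambda]}$, $1\le\lambda\le2$, with respect to a probability measure. For $0<\beta<1$ and $z>0$, scaling and one integration by parts therefore give
\begin{equation}\label{osc}
\int_0^\infty\chi(\lambda/N)^2\lambda^{\beta-1}e^{i\lambda z}\,d\lambda=O_*(z^{-\beta}),
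\end{equation}
and the integral equals $\Gamma(\beta)e^{i\pi\beta/2}z^{-\beta}+O(N^{\beta-1}z^{-1})$. In particular $F_N(z)=O_*(z^{1/2-2\alpha})$.

Also $F_N(z)=N^{2\alpha-1/2}F_1(Nz)$, so $\gamma_N=\frac{9\pi}{\sqrt2}N^{4\alpha-3/2}\int_0^NF_1(z)^2z^{-1/2}\,dz$. The function $F_1$ is bounded, and $F_1(z)=\Gamma(2\alpha-\frac12)\cos(\pi\alpha)z^{1/2-2\alpha}+O(z^{-1})$. This gives the asymptotics of $\gamma_N$.

\smallskip\noindent\textbf{Step 1: from the torus to the plane.}
We claim that for $|x|\le1$,
\begin{equation}\label{cN}
C_N(t,t',x)=\frac{t'}2c_N+O_*(1),\qquad
c_N=\int_{\R^2}\chi(|\zeta|/N)^2|\zeta|^{2\alpha-2}\cos(\tau|\zeta|)e^{i\zeta\cdot x}\,d\zeta .
\end{equation}
By It\^o's isometry,
\[
C_N(t,t',x)=\sum_n\chi(|n|/N)^2\jb n^{2\alpha-2}e^{in\cdot x}\Big(\frac{t'}2\cos(\tau\jb n)+O(\jb n^{-1})\Big),
\]
where the error term does not depend on $N$. Since $\sum\jb n^{2\alpha-3}<\infty$, we may drop it, omit $n=0$, and replace $\jb n$ by $|n|$. By averaging, it is enough to treat the sharp cutoff with real $N\ge1$.

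Let $\psi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Replace the amplitude in both the sum and the integral by
\[
\varphi_N(\zeta)=\psi(|\zeta|-N)(1-\psi(|\zeta|))|\zeta|^{2\alpha-2}.
\]
This costs $O_*(1)$, because the shell $N<|\zeta|<N+2$ contributes $O(N^{2\alpha-1})$. By Poisson summation, the sum minus the integral is now
\[
\sum_{j\in\Z^2\setminus\{0\}}\int\varphi_N(\zeta)\cos(\tau|\zeta|)e^{i(x+2\pi j)\cdot\zeta}\,d\zeta .
\]
The phases have gradient at least $2\pi|j|-2$, and their higher derivatives are $O(|\zeta|^{-1})$ on the support of $\varphi_N$. Three integrations by parts bound the $j$th term by a constant times
\[
|j|^{-3}\Big(\||\zeta|^{-1}\varphi_N\|_{L^1}+\sum_{i=1}^3\|\nabla^i\varphi_N\|_{L^1}\Big).
\]
These norms are bounded, and $\varphi_N$ is Cauchy with respect to them. This proves \eqref{cN}.

\smallskip\noindent\textbf{Step 2: the covariance near the cone.}
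Let $z=\tau-|x|\in(0,\tau]$. In polar coordinates,
\[
c_N=\int_{-\pi}^{\pi}\int_0^\infty\chi(\lambda/N)^2\lambda^{2\alpha-1}\cos\big(\lambda(\tau-|x|\cos\vartheta)\big)\,d\lambda\,d\vartheta .
\]
Since $\tau-|x|\cos\vartheta\gtrsim z+\tau\vartheta^2$, \eqref{osc} gives
\begin{equation}\label{cbound}
c_N=O_*(\tau^{-1/2}z^{1/2-2\alpha}).
\end{equation}
We also have $c_N=2\pi\int_0^\infty\chi(\lambda/N)^2\lambda^{2\alpha-1}\cos(\tau\lambda)J_0(\lambda|x|)\,d\lambda$, and
\[
J_0(q)=\sqrt{2/(\pi q)}\cos(q-\tfrac\pi4)+O(\min(q^{-1/2},q^{-3/2})).
\]
The product of the two cosines oscillates at the frequencies $z$ and $\tau+|x|$. Applying \eqref{osc} to the second, we obtain
\begin{equation}\label{casym}
c_N=\sqrt{2\pi/|x|}\,F_N(z)+O(\tau^{-2\alpha})\qquad\text{for } z\le\tau/2 .
\end{equation}

\smallskip\noindent\textbf{Step 3: integration against $G$.}
By \eqref{cN} and \eqref{cbound}, the kernel of $Q_N$ on the mode $k$ is
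\[
\frac{(t')^2}4\int_0^\tau I_N\,dz+O_*(1),\qquad
I_N=c_N^2\,\frac{|x|\cos\sqrt{\tau^2-|x|^2}}{\sqrt{\tau^2-|x|^2}}\,J_0(|k||x|).
\]
Both $J_0(q)$ and $J_0'(q)$ are $O(q^{-1/2})$. Thus, for $z\le\tau/2$,
\[
|J_0(|k||x|)-J_0(|k|\tau)|\lesssim\min(|k|z,1)(|k|\tau)^{-1/2}\le(z/\tau)^{1/2}.
\]
Together with \eqref{casym}, this gives
\[
I_N=\pi\sqrt2\,\frac{F_N(z)^2}{\sqrt{\tau z}}\,J_0(|k|\tau)+O_*\big((\tau z)^{-2\alpha}\big).
\]
The same holds for $z>\tau/2$, where both $I_N$ and the main term are $O_*(\tau^{-4\alpha})$. The error integrates to $O_*(\tau^{1-4\alpha})$, and $4\alpha-1<\frac23$. Finally, $\int_\tau^1F_N^2z^{-1/2}\,dz=O_*(\tau^{-1/6})$. By \eqref{gamma}, the kernel of $18Q_N$ is therefore $\gamma_N(t')^2\tau^{-1/2}J_0(|k|\tau)+O_*(\tau^{-2/3})$.
\end{proof}

For each $k$, the operators with kernels $R_N(\cdot,\cdot,k)$ converge in norm on $L^2(0,1)$. Indeed, the region $\tau<\tau_0$ contributes $O(\tau_0^{1/3})$, and the rest converges in Hilbert--Schmidt norm. These operators are bounded uniformly in $k$, and $\alpha'<r$. This proves Proposition \ref{propD} for $R_N$.

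\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We write $K\vee M$ and $K\wedge M$ for the maximum and the minimum, and $M_*$ for the largest dyadic scale in a given expression. In exponents, $\eps$ is a positive number that may change from line to line and can be made arbitrarily small by decreasing $\delta$. It absorbs all logarithms.

\subsection{Bourgain spaces}

We regard time as periodic and work on $\T^3=[-\pi,\pi)\times\T^2$, with Lebesgue measure in time and normalized measure in space. For $\zeta=(\mu,n)\in\Z\times\Z^2$, put $\omega(\zeta)=\jb{|\mu|-|n|}$ and
\[
\|f\|_{\X^{s_0,\beta}}=\|\jb n^{s_0}\omega(\zeta)^\beta\tilde f(\zeta)\|_{\ell^2},
\]
where $\tilde f$ is the space-time Fourier transform. For functions supported in $|t|\le3$ this norm is equivalent to the usual one on $\R\times\T^2$. The restriction spaces $\X_T^{s_0,\beta}$, $T\le1$, are therefore the usual ones.

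Fix $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$. From now on $\J$ includes the factor $\eta(t)$, and all objects are built on $\T^3$ from this $\J$. Nothing changes on $[0,1]$.

We use the following standard estimates; see \cite[Section 2.6]{Tao06} and \cite[Section 2]{OWZ22}. For $s_0\in\R$, an interval $I\subset[0,1]$ and $\beta\in\{0,b'\}$,
\begin{gather}
\X^{s_0,b}\subset C_tH^{s_0},\qquad \|\eta u^\lin\|_{\X^{s,b}}\lesssim\|(u_0,u_1)\|_{\cH^s},\qquad
\|\J F\|_{\X^{s_0,b}}\lesssim\|F\|_{\X^{s_0-1,b-1}},\label{lin1}\\
\|\J(\mathbf 1_IF)\|_{\X^{s_0,b}}+\|\partial_t\J(\mathbf 1_IF)\|_{C_tH^{s_0-1}}\lesssim|I|^{1-b-\beta}\|F\|_{\X^{s_0-1,-\beta}}.\label{lin2}
\end{gather}
Note that $1-b-b'=9\delta$. In particular $\J_L=P_L\J$ maps $\X^{0,-b'}$ to $\X^{0,b}$ with norm $O(L^{-1})$.

The Strichartz estimate for the admissible pair $(8,4)$ gives $\X^{3/8,b}\subset L^8_tL^4_x$. Sobolev embedding gives $\X^{1/2,1/3}\subset L^4_{t,x}$. Since $r>\frac38$ and $\delta$ is small, interpolation yields
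\begin{equation}\label{L4}
\X^{r,b'}\subset L^4_{t,x}.
\end{equation}

\subsection{Tensors and Wiener chaos}

A tensor $h$ is a Hilbert--Schmidt multilinear form on finitely many Hilbert spaces $E_j$, called its legs. For a set $S$ of legs, $\|h\|_S$ is the norm of $h$ as an operator from $\bigotimes_{j\in S}E_j$ to $(\bigotimes_{j\notin S}E_j)^*$. Complementary sets give the same norm. Composing one leg with a bounded operator multiplies each of these norms, and $\|h\|_\HS$, by at most the norm of the operator. If $h$ is contracted with $h'$ along a set $S$ of legs of $h'$, then
\begin{equation}\label{merge}
\|\text{contraction}\|_\HS\le\|h\|_\HS\|h'\|_S .
\end{equation}
This is the simplest case of the merging estimate in \cite{DNY22}.

Let $H=L^2(\T^3)$ and $\Sigma=\J\jb\nabla^\alpha\chi(|\nabla|/N)$, so that $\Psi=\Sigma\xi$. The map $\Sigma$ preserves spatial frequencies. By \eqref{lin1},
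\begin{equation}\label{Sigma}
\|\Sigma\|_{H\to\X^{1-\alpha,b}}\lesssim1,\qquad\text{and hence}\qquad\|P_M\Sigma\|_{H\to\X^{0,b}}\lesssim M^{\alpha-1}.
\end{equation}
A Wick-ordered $j$-linear expression in $\Psi$ is a multiple Wiener integral $I_j(h)$. Its kernel $h$ is obtained by putting $\Sigma h_i$, $h_i\in H$, in place of each $\Psi$. For Hilbert-valued kernels, $\E\|I_j(h)\|^2\le j!\,\|h\|_\HS^2$. We also use Wick's product formula \cite[Chapter 1]{Nua06}, and hypercontractivity: all moments of the norm of a Banach-valued Gaussian polynomial of bounded degree are comparable \cite[Chapter 3]{dG99}.

\section{Non-linear estimates}

\begin{lemma}\label{lem:nl}
We have
\begin{align*}
\|f_1f_2f_3\|_{\X^{-r,-b'}}&\lesssim\|f_1\|_{L^4}\|f_2\|_{L^4}\|f_3\|_{L^4},\\
\|fv_1v_2\|_{\X^{-r,-b'}}&\lesssim\|f\|_{L^\infty_tW^{-\alpha',\infty}}\|v_1\|_{\X^{r,b}}\|v_2\|_{\X^{r,b}},\\
\|fv_1\|_{\X^{-r,-b'}}&\lesssim\|f\|_{L^2_tW^{-\alpha',\infty}}\|v_1\|_{\X^{r,b}}.
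\end{align*}
\end{lemma}

\begin{proof}
Test against $v_3\in\X^{r,b'}$. The first bound follows from H\"older's inequality and \eqref{L4}.

Since $\alpha'<r$, we have $|\int_{\T^2}fg|\lesssim\|f\|_{W^{-\alpha',\infty}}\|g\|_{B^r_{1,\infty}}$. The description of $B^r_{1,\infty}$ by first differences, together with $\|g(\cdot+x)-g\|_{L^2}\lesssim|x|^r\|g\|_{H^r}$, gives
\[
\|v_1v_2v_3\|_{B^r_{1,\infty}}\lesssim\sum_i\|v_i\|_{H^r}\prod_{j\ne i}\|v_j\|_{L^4},
\qquad
\|v_1v_3\|_{B^r_{1,\infty}}\lesssim\|v_1\|_{H^r}\|v_3\|_{H^r}.
\]
Now integrate in time. In the first case use $L^2_tH^r\times L^4_{t,x}\times L^4_{t,x}$. In the second use $v_1\in L^\infty_tH^r$ and $v_3\in L^2_tH^r$.
\end{proof}

\section{Well-posedness and instability of the remainder equation}

In this section we assume Proposition \ref{propD} and work on the event where it holds. Constants may depend on $(u_0,u_1)$ and on $\sup_N\|\Xi_N\|$.

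\subsection{Proof of Theorem \ref{thmA}}

Let $\Phi(y,w)$ be the right side of \eqref{sys}, and let $\|\cdot\|$ be the norm of $\X_T^{r,b}\times\X_T^{s,b}$. Since $r>\frac14$, we have $v-Y\in\X_T^{1/4,b}$. Thus $A^\uparrow(v-Y)\in\X_T^{-s,-b'}$. By Lemma \ref{lem:nl}, every term in the bracket of \eqref{sys} lies in $\X_T^{-r,-b'}$. As $r+s=1$, \eqref{lin2} gives, for $\mathbf v=(y,w)$ and $\tilde{\mathbf v}=(\tilde y,\tilde w)$,
\begin{equation}\label{contr}
\begin{aligned}
\|\Phi(\mathbf v)-(0,u^\lin)\|&\lesssim T^{9\delta}(1+\|\mathbf v\|)^3,\\
\|\Phi(\mathbf v)-\Phi(\tilde{\mathbf v})\|&\lesssim T^{9\delta}(1+\|\mathbf v\|+\|\tilde{\mathbf v}\|)^2\|\mathbf v-\tilde{\mathbf v}\|.
\end{aligned}
\end{equation}
For small $T$, the map $\Phi$ is a contraction on a ball, simultaneously for $\Xi$ and for all $\Xi_N$. It is Lipschitz in the data on bounded sets, and so is its fixed point.

Suppose two solutions agree on $[0,t_0]$. By causality, the difference of their forcing terms vanishes there. Then \eqref{lin2} with $I=[t_0,t_0+T']$ and $T'$ small shows that they agree on $[0,t_0+T']$. This proves uniqueness in the whole space, and hence (iii).

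By Section \ref{sec:derive}, the fixed point for $\Xi_N$ solves \eqref{veq}. For fixed $N$ the coefficients of \eqref{veq} are bounded functions, and $\K$ is bounded on $L^2_{t,x}$. The first estimate of Lemma \ref{lem:nl} then shows that every solution in $\X_T^{r,b}$ lies in $\X_T^{s,b}$, and gives uniqueness by the same argument. This proves (i).

Lipschitz dependence and Proposition \ref{propD} give $v_N\to v$. By \eqref{lin2}, also $\partial_tv_N\to\partial_tv$ in $C_TH^{r-1}$. The convergence of $(\Psi_N,\partial_t\Psi_N)$ holds for every $\alpha'>\alpha$, so (ii) follows. \qed

\subsection{Proof of Theorem \ref{thmB}(i)}

Define $T=T_N$ by $\gamma_NT^{7/2}=T^{-\delta}$. Then $T_N\to0$. On $L^\infty_TH^{-r}$, the operators $\K$ and $\J$ have norms $O(T^{5/2})$ and $O(T^2)$. Using also \eqref{lin2} with $\beta=0$, we get
\begin{equation}\label{short}
\|\gamma_N\J\K f\|_{L^\infty_TH^{-r}}\lesssim T^{1-\delta}\|f\|_{L^\infty_TH^{-r}},\qquad
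\|\gamma_N\J\K f\|_{\X_T^{s,b}}\lesssim T^{-2\delta}\|f\|_{L^\infty_TH^{-r}}.
\end{equation}
We look for $w=w_1+w_2$ with $w_2=\gamma_N\J\K u$. For large $N$, the first bound in \eqref{short} lets us solve for $u$:
\[
u=(1-\gamma_N\J\K)^{-1}(\Psi-Y+y+w_1).
\]
By the second bound, $w_2$ is an affine function of $(y,w_1)$ whose size and Lipschitz constant in $\X_T^{s,b}$ are $O(T^{-2\delta})$ on bounded sets.

The Wick-ordered equation becomes $(y,w_1)=\Phi(y,w_1+w_2)$. By \eqref{contr}, this is a contraction on a fixed ball, with constant $O(T^{9\delta-6\delta})$. Hence the solution exists on $[0,T_N]$, and $\|(y,w_1-u^\lin)\|\lesssim T^{3\delta}$. By \eqref{lin2}, $\partial_t(u_N-w_2)$ is bounded in $L^\infty_TH^{-2}$.

The functions $\Psi_N-Y_N$ vanish at $t=0$ and converge in $C_tH^{-r}$. With \eqref{short} this gives $\sup_{t\le T_N}\|u_N(t)-u_0\|_{H^{-r}}\to0$. Therefore
\begin{align*}
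\partial_t\hat w_2(T,k)&=\gamma_N\int_0^T\cos((T-t)\jb k)\int_0^t\frac{(t')^2}{\sqrt{t-t'}}J_0((t-t')|k|)\,\hat u_N(t',k)\,dt'\,dt\\
&=T^{-\delta}\Big(\frac{32}{105}\hat u_0(k)+o(1)\Big),
\end{align*}
whose modulus tends to infinity. \qed

\subsection{Proof of Theorem \ref{thmB}(ii)}

For fixed $t>0$, the Fourier coefficients of $\Psi(t)$ are Gaussian and independent up to conjugation, and the sum of their variances is infinite. So $\Psi(t)\notin L^2(\T^2)$ almost surely. By Fubini's theorem we may assume that
\begin{equation}\label{notL2}
\Psi(t)\notin L^2(\T^2)\quad\text{for almost every }t\in(0,1).
\end{equation}

Suppose that $v_N=u_N-\Psi_N+Y_N$ is bounded in $\X_T^{r,b}$ along a subsequence. Define $y_N$ and $w_N$ as in Section \ref{sec:derive}. They are bounded in $\X_T^{r,b}$. For each $N$ we have $w_N\in\X_T^{s,b}$, as in the proof of Theorem \ref{thmA}(i). The second line of the system gives
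\begin{equation}\label{wN}
w_N+3\J A_N^\downarrow w_N=\J(\gamma_N\K u_N+a_Nu_N)+g_N,
\end{equation}
with $g_N$ bounded in $\X_T^{s,b}$.

Decrease $T$ so that $3\J A_N^\downarrow$ has norm at most $\frac12$ on $\X_T^{s,b}$ for all $N$. Put $\Gamma_N=\gamma_N+\|a_N\|_{L^\infty(0,T)}$, which tends to infinity. Then \eqref{wN} gives $\|w_N\|_{\X_T^{s,b}}\lesssim\Gamma_N$. Since $r<s'<s$, interpolation with the bound in $\X_T^{r,b}$ gives $\|w_N\|_{\X_T^{s',b}}=o(\Gamma_N)$. The $A_N^\downarrow$ are uniformly bounded on $\X_T^{s',b}$, so the left side of \eqref{wN} is $o(\Gamma_N)$ in that space.

Pass to a further subsequence along which $\gamma_N/\Gamma_N\to\gamma$, $a_N/\Gamma_N\to a$ in $L^\infty(0,T)$, and $v_N\rightharpoonup v$ in $L^2_{t,x}$. Divide \eqref{wN} by $\Gamma_N$, take the limit, and apply $\partial_t^2+1-\Delta$. For $u=\Psi-Y+v$ we find
\[
\gamma\K u+au=0\quad\text{on }(0,T),\qquad\gamma+\|a\|_{L^\infty}=1 .
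\]

Suppose first that $a\ne0$. We have $|J_0(\tau|k|)|\lesssim(\tau\jb k)^{-r}$ with $r<\frac12$, so $\K$ maps $L^2_TH^{-r}$ into $L^2_{t,x}$. Hence $a\Psi\in L^2_{t,x}$, contradicting \eqref{notL2}.

If $a=0$, then for each $k$ the convolution of $\tau^{-1/2}J_0(\tau|k|)$ with $t^2\hat u(t,k)$ vanishes on $(0,T)$. Titchmarsh's theorem \cite{Tit26} says that if the convolution of two integrable functions vanishes on $(0,T)$, and $0$ lies in the support of one of them, then the other vanishes on $(0,T)$. Thus $u=0$ and $\Psi=Y-v\in L^2_{t,x}$, again contradicting \eqref{notL2}. \qed

\section{Convergence of stochastic symbols}

We now complete the proof of Proposition \ref{propD}. We first prove second-moment bounds that are uniform in $N$, and then deduce convergence in Section \ref{sec:conv}. The tensor estimates used here are proved in Section \ref{sec:tensor}.

The basic tensor is the kernel of $P_KAP_M$:
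\[
\Theta_{K,M}(\phi,f,h_1,h_2)=\int_{\T^3}\phi\,f\,(\Sigma h_1)(\Sigma h_2)
\quad\text{on}\quad P_K\X^{0,b'}\times P_M\X^{0,b}\times H\times H .
\]
Put $\theta_{K,M}=(K\vee M)^{2\alpha-1+\eps}(KM)^{3/4}$. Lemma \ref{lem:Theta} gives
\begin{equation}\label{Theta}
\begin{gathered}
\|\Theta_{K,M}\|_\HS\lesssim\theta_{K,M},\qquad
\|\Theta_{K,M}\|_{\{\phi\}}\lesssim\frac{\theta_{K,M}}K,\qquad
\|\Theta_{K,M}\|_{\{f\}}\lesssim\frac{\theta_{K,M}}M,\\
\|\Theta_{K,M}\|_{\{\phi,h_i\}}\lesssim(KM)^{\alpha+\eps}\qquad(i=1,2).
\end{gathered}
\end{equation}

Let $G_L$ be the kernel of $\J_L$. Let $D_L$ and $Q_L$ be the operators with kernels $CG_L$ and $C^2G_L$. They preserve spatial frequencies, and $D_L(\ell)$ denotes the operator on $L^2_t$ induced by $D_L$ on the mode $\ell$. For $\beta\in\{b,b'\}$ define
\[
\Pi_M(\ell)\colon H\otimes P_M\X^{0,\beta}\to L^2_t,\qquad h\otimes f\mapsto\widehat{(\Sigma h)f}(\cdot,\ell).
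\]
Lemma \ref{lem:PiD} gives
\begin{equation}\label{PiD}
\begin{aligned}
\|\Pi_M(\ell)\|&\lesssim M^{\frac34}(M\vee\jb\ell)^{\alpha-\frac34+\eps}\jb\ell^{-\frac14}\lesssim M^{\alpha+\eps}\jb\ell^{-\frac14},\\
\|D_L(\ell)\|_\HS&\lesssim(L\vee\jb\ell)^{2\alpha-1+\eps}\jb\ell^{-\frac12}.
\end{aligned}
\end{equation}

\subsection{The linear and cubic symbols}

It\^o's isometry gives $\E|\hat\Psi(t,n)-\hat\Psi(t',n)|^2\lesssim\jb n^{2\alpha-2+\eps}|t-t'|^\eps$, and the same for $\jb n^{-1}\partial_t\hat\Psi$. For a spatially stationary field $f$ in finitely many chaoses, hypercontractivity and the embedding $W^{-\alpha-\eps,q}\subset W^{-\alpha',\infty}$, with $q$ large, give
\begin{equation}\label{stat}
\E\|f(t)\|_{W^{-\alpha',\infty}}^2\lesssim\E\|f(t)\|_{H^{-\alpha-\eps}}^2 .
\end{equation}
Kolmogorov's criterion now gives the bounds for $\Psi$ and $\partial_t\Psi$, for any $\alpha'>\alpha$.

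The kernel of $P_L\wick{\Psi^3}$ is obtained from $\sum_M\Theta_{L,M}$ by inserting $\Sigma$ in the leg $f$. By \eqref{Sigma} and \eqref{Theta},
\begin{equation}\label{cube}
\|P_L\wick{\Psi^3}\|_{L^2(\Omega;\X^{0,-b'})}\lesssim\sum_MM^{\alpha-1}\theta_{L,M}\lesssim L^{3\alpha-\frac12+\eps}.
\end{equation}
The sum converges because $3\alpha-\frac54<0$. As $3\alpha-\frac12<\frac34$, we get $\wick{\Psi^3}\in\X^{-3/4,-b'}$. Hence $Y\in\X^{1/4,b}$ and $\partial_tY\in C_tH^{-3/4}$. By stationarity and hypercontractivity,
\begin{equation}\label{Ypt}
\sup_{t,x}\E|Y(t,x)|^4\lesssim\sup_t\big(\E\|Y(t)\|_{L^2}^2\big)^2\lesssim1 .
\end{equation}
In particular $Y\in L^4_{t,x}$.

\subsection{The quadratic operators}

Apply Lemma \ref{lem:rt} to $\Theta_{K,M}$ with $p$ large. By \eqref{Theta} and $\alpha\ge\frac14$,
\[
\|P_KAP_M\|_{L^2(\Omega;\cL(\X^{0,b};\X^{0,-b'}))}\lesssim(K\vee M)^{2\alpha-\frac14+\eps}(K\wedge M)^{\frac14}.
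\]
For $A^\uparrow$, multiply by $K^{-s}M^{-1/4}$ and sum over $K>M$. For $A^\downarrow$, multiply by $K^{-r}M^{-s'}$ and sum over $K\le M$. Both sums converge, since $s>s'>2\alpha-\frac14$ and $r>\frac14$.

\subsection{The quartic operator and the quintic symbol}

Define the fully Wick-ordered expressions
\[
B_L^{(4)}f=\wick{\Psi^2\J_L(\Psi^2f)},\qquad B_L^{(2)}f=\wick{\Psi D_L(\Psi f)},
\]
\[
U_L^{(5)}=\wick{\Psi^2\J_L(\Psi^3)},\qquad U_L^{(3)}=\wick{\Psi D_L(\Psi^2)}.
\]
Wick's formula gives
\[
A\J_LA=B_L^{(4)}+4B_L^{(2)}+2Q_L,\qquad AP_LY=U_L^{(5)}+6U_L^{(3)}+6Q_L\Psi .
\]
Since $Q=\sum_LQ_L$, and $Q_L$ commutes with the projections,
\begin{align}
B&=\sum_{K\le L,\ M<L}P_K\big(B_L^{(4)}+4B_L^{(2)}\big)P_M-2\sum_{K\ge L}P_KQ_L,\label{Bexp}\\
U&=\sum_{K\le L}P_K\big(U_L^{(5)}+6U_L^{(3)}\big)-6\sum_{K>L}P_KQ_L\Psi.\label{Uexp}
\end{align}
Below, $[\,\cdot\,]$ denotes the Hilbert--Schmidt norm of the kernel of an operator. The legs are a test function in $\X^{0,b'}$, an input in $\X^{0,b}$, and the noise legs.

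\begin{lemma}\label{lem:kernels}
For all $M$,
\begin{align}
[P_KB_L^{(4)}P_M]&\lesssim K^{\frac34}L^{2\alpha-\frac94+\eps}\,\theta_{L,M}&&(K\le L),\label{k4}\\
[P_KB_L^{(2)}P_M]&\lesssim(KM)^{\alpha+\eps}L^{2\alpha-1+\eps},\label{k2}\\
[P_KQ_L]&\lesssim K^{4\alpha-1+\eps}&&(K\ge L).\label{k0}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{k4}, the leg $f$ of $\Theta_{K,L}$ is joined through $\J_L$ to the leg $\phi$ of $\Theta_{L,M}$. By \eqref{merge} and \eqref{Theta}, the norm is at most a constant times $\theta_{K,L}\cdot L^{-1}\cdot\theta_{L,M}/L$.

For \eqref{k0}, take $M=K$ and contract the two pairs of noise legs as well. Only the leg $f$ of $\Theta_{L,K}$ is left free. The bound is
\[
\theta_{K,L}\cdot L^{-1}\cdot\theta_{L,K}/K\lesssim K^{4\alpha-\frac32+\eps}L^{\frac12}.
\]

For \eqref{k2}, the kernel is the sum over $\ell$ of the bilinear forms $\int\Pi_K(-\ell)(\cdot)\;D_L(\ell)\Pi_M(\ell)(\cdot)\,dt$. These are orthogonal, because $\Pi_M(\ell)$ sees only the subspace of total spatial frequency $\ell$. By \eqref{PiD},
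\begin{align*}
[P_KB_L^{(2)}P_M]^2&\le\sum_\ell\|\Pi_K(-\ell)\|^2\|D_L(\ell)\|_\HS^2\|\Pi_M(\ell)\|^2\\
&\lesssim(KM)^{2\alpha+\eps}\sum_\ell\jb\ell^{-2}(L\vee\jb\ell)^{4\alpha-2+\eps}\lesssim(KM)^{2\alpha+\eps}L^{4\alpha-2+\eps}.\qedhere
\end{align*}
\end{proof}

To bound $B$ from $\X^{1/4,b}$ to $\X^{-r,-b'}$, multiply these estimates by $K^{-r}M^{-1/4}$, with $M=K$ in \eqref{k0}. In the ranges of \eqref{Bexp} they become
\[
L^{4\alpha-\frac54-r+\eps},\qquad L^{3\alpha-\frac54+\eps},\qquad K^{4\alpha-\frac54-r+\eps}.
\]
Each is a negative power of the largest scale, because $r>\alpha$ and $\alpha<\frac5{12}$. So the series for $B$ converges in $L^2(\Omega)$, even in Hilbert--Schmidt norm.

The kernels of $U_L^{(5)}$, $U_L^{(3)}$ and $Q_L\Psi$ are those of $B_L^{(4)}$, $B_L^{(2)}$ and $Q_L$ with $\Sigma$ inserted in the input leg. Multiply \eqref{k4}--\eqref{k0} by $K^{-r}M^{\alpha-1}$ and sum over all $M$, using the last inequality of \eqref{cube} for the first. In the ranges of \eqref{Uexp} we obtain
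\[
L^{5\alpha-2-r+\eps},\qquad L^{2\alpha-1+\eps},\qquad K^{5\alpha-2-r+\eps}.
\]
These are also negative powers of the largest scale. Thus $U$ is bounded in $L^2(\Omega;\X^{-r,-b'})$.

\subsection{The quartic and septic symbols}

Fix $(t,x)$ and write $\Psi=I_1(\psi)$. For $F=\sum_jI_j(f_j)$ with symmetric kernels, put $\Psi\diamond F=\sum_jI_{j+1}(\psi\otimes f_j)$. The product formula reads $\Psi F=\Psi\diamond F+\partial_\psi F$, where $\partial_\psi$ is the Malliavin derivative in the direction $\psi$. Since $\partial_\psi Y=Z:=3\sum_LD_L(\wick{\Psi^2})$, we have
\begin{equation}\label{prod}
\Psi Y=\Psi\diamond Y+Z,\qquad\Psi Y^2=\Psi\diamond Y^2+2ZY .
\end{equation}
For $F$ of degree at most $6$,
\[
\E\|\Psi\diamond F(t)\|_{H^{-\alpha-\eps}}^2\lesssim\sum_{n,\ell}\jb{n+\ell}^{-2\alpha-2\eps}\jb n^{2\alpha-2}\,\E|\hat F(t,\ell)|^2\lesssim\E\|F(t)\|_{L^2}^2 .
\]
With \eqref{Ypt}, this controls the first term in each identity of \eqref{prod}.

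By \eqref{PiD}, $\sum_L\|D_L(\ell)\|_\HS\lesssim\jb\ell^{2\alpha-3/2+\eps}$. The map $h_1\otimes h_2\mapsto\widehat{(\Sigma h_1)(\Sigma h_2)}(\cdot,\ell)$ from $H\otimes H$ to $L^2_t$ has norm at most a constant times
\[
\sum_MM^{\alpha-1}\|\Pi_M(\ell)\|\lesssim\jb\ell^{2\alpha-\frac54+\eps}.
\]
Therefore
\[
\E\|Z\|_{L^2_{t,x}}^2\lesssim\sum_\ell\jb\ell^{8\alpha-\frac{11}2+\eps}<\infty,
\]
because $8\alpha-\frac{11}2<-\frac{13}6$. Hypercontractivity and \eqref{Ypt} give $\E|ZY|^2\lesssim\E|Z|^2$ at each point. By \eqref{stat}, $\Psi Y$ and $\Psi Y^2$ are bounded in $L^2(\Omega;L^2_tW^{-\alpha',\infty})$.

\subsection{Removal of the cutoff}\label{sec:conv}

Each expression above is multilinear in the multipliers $\chi(|n|/N)\jb n^\alpha$ attached to its noise legs, including the contracted legs. The estimates use only that each multiplier is $O(\jb n^\alpha)$, and different legs may carry different multipliers. Define $\Xi$, apart from $R$, by the same expressions with $\chi\equiv1$, using \eqref{Bexp}, \eqref{Uexp} and \eqref{prod}. Then it does not depend on $\chi$.

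We have $|1-\chi(|n|/N)|\jb n^\alpha\le N^{-\kappa}\jb n^{\alpha+\kappa}$. For small $\kappa>0$, all the strict inequalities used above remain true with $\alpha+\kappa$ in place of $\alpha$. Changing one leg at a time, we find that each random component of $\Xi_N-\Xi$ is $O(N^{-\kappa})$ in $L^2(\Omega)$. By hypercontractivity the same holds in every $L^p(\Omega)$, $p<\infty$. The Borel--Cantelli lemma gives almost sure convergence. The deterministic component $R_N$ was treated after Proposition \ref{prop:cone}. This proves Proposition \ref{propD}. \qed

\subsection{Divergence of the cubic symbol: proof of Theorem \ref{thmC}}

It\^o's isometry gives
\[
\E|\hat Y_N(t,0)|^2=6\sum_{n_1+n_2+n_3=0}\ \prod_{j=1}^3\chi(|n_j|/N)^2\jb{n_j}^{2\alpha-2}\int_{[0,t]^3}I^2\,dt_1dt_2dt_3,
\]
where
\[
I=\int_{\max t_j}^t\sin(t-t')\prod_{j=1}^3\sin((t'-t_j)\jb{n_j})\,dt'.
\]
Let $L\le N/4$ be large and dyadic. Keep only the terms in which $|n_1|,|n_2|\in[L,2L)$ and the angle between $n_1$ and $n_2$ is at most $\frac12L^{-1/2}$. For each $n_1$, the admissible region for $n_2$ contains a rectangle with sides comparable to $L$ and $L^{1/2}$. So there are $\gtrsim L^{7/2}$ such terms.

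For these terms $0\le|n_1|+|n_2|-|n_3|\le\frac12$. Hence $\phi=\jb{n_1}+\jb{n_2}-\jb{n_3}$ satisfies $|\phi|\le1$. Up to an overall sign, every other signed sum of the $\jb{n_j}$ has size at least comparable to $L$. Expanding the product of sines, we get
\[
I=\tfrac14\operatorname{Im}\big(p\,e^{-i(t_1\jb{n_1}+t_2\jb{n_2}-t_3\jb{n_3})}\big)+O(L^{-1}),\qquad
p=\int_{\max t_j}^t\sin(t-t')e^{i\phi t'}\,dt'.
\]
Restrict to $t_1\le t/4$ and $t_2,t_3\in[t/4,t/2]$. There $p$ does not depend on $t_1$, and $\operatorname{Re}p\gtrsim t^2$. Integration in $t_1$ gives $\int_0^{t/4}I^2\,dt_1=\frac t{128}|p|^2+O(L^{-1})$.

Each large dyadic $L\le N/4$ thus contributes $\gtrsim_tL^{6\alpha-6+7/2}=L^{6\alpha-5/2}$. Summing over $L$ gives the variance bound. Finally, the Carbery--Wright inequality \cite{CW01} states that $\mathbb P(|F|\le\lambda\|F\|_{L^2})\lesssim\lambda^{1/3}$ for non-zero Gaussian polynomials $F$ of degree three. This gives divergence in probability. \qed

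\section{Deterministic and random tensor estimates}\label{sec:tensor}

\subsection{Random tensors}

The next lemma is a form of the random tensor estimate of \cite{DNY22}. Its proof by the non-commutative Khintchine inequality goes back to \cite{HP93}; see also \cite{Bri24,Kan25}.

\begin{lemma}\label{lem:rt}
Let $h(\phi,f,h_1,h_2)$ be a tensor on $E\times E'\times H\times H$, and let $p\ge2$. Then
\[
\|I_2(h)\|_{L^p(\Omega;\cL(E';E^*))}\lesssim p\,\|h\|_\HS^{2/p}\max_S\|h\|_S^{1-2/p},
\]
where $S$ ranges over $\{\phi\}$, $\{\phi,h_1\}$, $\{\phi,h_2\}$ and $\{\phi,h_1,h_2\}$.
\end{lemma}

\begin{proof}
By approximation we may assume that all spaces are finite-dimensional. If $\xi'$ is an independent copy of $\xi$, then
\[
I_2(h)=\E[h(\cdot,\cdot,\xi+\xi',\xi-\xi')\,|\,\xi].
\]
By Jensen's inequality and rotation invariance, it suffices to bound $h(\cdot,\cdot,\xi,\xi')$.

Let $\mathfrak S_p$ be the Schatten class. For independent standard Gaussians $g_j$ and operators $T_j$, the non-commutative Khintchine inequality \cite[Section 9.8]{Pis03} states that
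\[
\Big\|\sum g_jT_j\Big\|_{L^p(\Omega;\mathfrak S_p)}\lesssim\sqrt p\,\max\Big\{\Big\|\Big(\sum T_j^*T_j\Big)^{\frac12}\Big\|_{\mathfrak S_p},\ \Big\|\Big(\sum T_jT_j^*\Big)^{\frac12}\Big\|_{\mathfrak S_p}\Big\}.
\]
The two terms on the right are the $\mathfrak S_p$ norms of the operators obtained by attaching the index $j$ to the output or to the input. Apply the inequality in $\xi$ and then in $\xi'$. This leaves the $\mathfrak S_p$ norms of the four operators associated with the sets $S$. Each is at most $\|h\|_\HS^{2/p}\|h\|_S^{1-2/p}$.
\end{proof}

\subsection{Deterministic tensors}

Put
\[
\rho_M(\zeta)=\mathbf 1_{n\in\cA_M}\,\omega(\zeta)^{-2b},\qquad
\rho'_M(\zeta)=\mathbf 1_{n\in\cA_M}\,\omega(\zeta)^{-2b'},\qquad
\nu(m,k)=\frac{m^2}{(m\wedge\jb k)^{1/2}}.
\]
Note that $\rho_M\le\rho_M'\le1$ and $\sum_\zeta\rho_M(\zeta)\lesssim M^2$. Lemma \ref{lem:conv} gives, uniformly in $\mu$,
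\begin{align}
\rho'_{M_1}*\rho_{M_2}(\mu,k)&\lesssim M_*^\eps\,\nu(M_1\wedge M_2,k),\label{conv2}\\
\rho'_{M_1}*\rho_{M_2}*\rho_{M_3}(\mu,k)&\lesssim M_*^{-1+\eps}(M_1M_2M_3)^{\frac32}\jb k^{-\frac12}.\label{conv3}
\end{align}

\begin{lemma}\label{lem:Theta}
The estimates \eqref{Theta} hold.
\end{lemma}

\begin{proof}
Consider the form $\Lambda=\int_{\T^3}\phi ff_1f_2$ on
\[
P_K\X^{0,b'}\times P_M\X^{0,b}\times P_{M_1}\X^{0,b}\times P_{M_2}\X^{0,b}.
\]
In the normalized Fourier bases, its coefficients are a constant times the indicator that the four frequencies sum to zero, times the square roots of the weights $\rho'_K,\rho_M,\rho_{M_1},\rho_{M_2}$.

For a set $S$ of legs, the associated operator is an orthogonal sum of rank-one operators, indexed by the total frequency $\zeta$ of the legs in $S$. So, up to a constant, $\|\Lambda\|_S^2$ is the supremum over $\zeta$ of the convolution of the weights in $S$, times the convolution of the other weights. Similarly, $\|\Lambda\|_\HS^2$ is a constant times $\sum_\zeta\rho_M\cdot(\rho'_K*\rho_{M_1}*\rho_{M_2})$.

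If $\Lambda\ne0$, the two largest scales are comparable. Put $\Omega_*=M_*^{-1/2+\eps}(KMM_1M_2)^{3/4}$. Then \eqref{conv3} and \eqref{conv2} give
\[
\|\Lambda\|_\HS\lesssim\Omega_*,\qquad\|\Lambda\|_{\{\phi\}}\lesssim\Omega_*/K,\qquad\|\Lambda\|_{\{f\}}\lesssim\Omega_*/M,
\]
\[
\|\Lambda\|_{\{\phi,f_1\}}\lesssim M_*^\eps(K\wedge M_1)(M\wedge M_2).
\]
Now insert $\Sigma$ in the last two legs, which costs $(M_1M_2)^{\alpha-1}$, and sum over $M_1$ and $M_2$. Since $\frac14<\alpha<\frac12$,
\[
\sum_{M_1,M_2}(M_1M_2)^{\alpha-\frac14}M_*^{-\frac12+\eps}\lesssim(K\vee M)^{2\alpha-1+\eps}.
\]
This gives the first three bounds. The last follows from $\sum_{M_1}(K\vee M_1)^\eps M_1^{\alpha-1}(K\wedge M_1)\lesssim K^{\alpha+\eps}$.
\end{proof}

\begin{lemma}\label{lem:PiD}
The estimates \eqref{PiD} hold.
\end{lemma}

\begin{proof}
Summing over those $M_1$ for which $\ell\in\cA_{M_1}+\cA_M$, we have
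\begin{equation}\label{gsum}
\sum_{M_1}M_*^\eps M_1^{2\alpha-2}\nu(M_1\wedge M,\ell)\lesssim M^{\frac32}(M\vee\jb\ell)^{2\alpha-\frac32+\eps}\jb\ell^{-\frac12}.
\end{equation}
Indeed, if $\jb\ell\gg M$, then $M_1\sim\jb\ell$ and $\nu\sim M^{3/2}$. Otherwise $M_1\lesssim M$, and each term is at most a constant times
\[
M^\eps M_1^{2\alpha}(M_1\wedge\jb\ell)^{-\frac12}\lesssim M^{2\alpha+\eps}\jb\ell^{-\frac12}.
\]

By \eqref{Sigma} and the Cauchy--Schwarz inequality,
\[
\|\Pi_M(\ell)\|^2\lesssim\sup_\mu\sum_{M_1}M_1^{2\alpha-2}\rho_{M_1}*\rho'_M(\mu,\ell).
\]
The first estimate in \eqref{PiD} now follows from \eqref{conv2} and \eqref{gsum}.

The kernel of $D_L(\ell)$ is $\sum_n\hat C(t,t',n)\hat G_L(t,t',\ell-n)$. It vanishes unless $t'$ lies between $0$ and $t$. In that case $\hat C(t,t',n)$ is $\eta(t)\eta(t')$ times a multiplier of size $O(\jb n^{2\alpha-2})$ times
\[
\int_{[0,t']}\sin((t-t'')\jb n)\sin((t'-t'')\jb n)\,dt''.
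\]
So for fixed $t'$, the part of the kernel with $n\in\cA_{M_1}$ is a bounded function of $t$ times an exponential sum. The frequencies of this sum are $\pm\jb n\pm\jb{\ell-n}$, and its coefficients are $O(M_1^{2\alpha-2}L^{-1})$.

For any exponential sum,
\[
\Big\|\sum_jc_je^{it\phi_j}\Big\|_{L^2(-\pi,\pi)}^2\lesssim\sum_{\mu\in\Z}\Big(\sum_{|\phi_j-\mu|\le1}|c_j|\Big)^2 .
\]
To see this, majorize the indicator of $(-\pi,\pi)$ by a Schwartz function and expand the square. Now use $|\jb n-|n||\le1$ and \eqref{countl2}. The $L^2_t$ norm of our sum is $O(M_*^\eps M_1^{2\alpha-2}L^{-1}\nu(M_1\wedge L,\ell))$, uniformly in $t'$. By \eqref{gsum},
\[
\|D_L(\ell)\|_\HS\lesssim L^{\frac12}(L\vee\jb\ell)^{2\alpha-\frac32+\eps}\jb\ell^{-\frac12},
\]
which implies the second estimate in \eqref{PiD}.
\end{proof}

\section{Counting estimates}

\subsection{The basic count}

Without its last factor, \eqref{count} below is the basic counting estimate used in \cite{LR25}. The additional decay away from $|\mu|=|k|$ comes from a classical computation in elliptic coordinates; compare \cite{FK00}.

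\begin{lemma}\label{lem:count}
Let $m\ge1$, $k\in\Z^2$ and $\mu\in\R$. Fix two signs and put $\phi(n)=\pm|n|\pm|k-n|$. Then
\begin{equation}\label{count}
\mathfrak n(\mu):=\#\{n\in\Z^2:|n|\le m,\ |\phi(n)-\mu|\le1\}\lesssim\nu(m,k)\,\jb{|\mu|-|k|}^{-\frac12}.
\end{equation}
Moreover,
\begin{equation}\label{countl2}
\Big(\sum_{\mu'\in\Z}\mathfrak n(\mu')^2\Big)^{\frac12}+\sum_{|n|\le m}\jb{\phi(n)-\mu}^{-\frac12}\lesssim\nu(m,k)\log(2+m).
\end{equation}
\end{lemma}

\begin{proof}
Let $k=0$. If the signs differ, the count is $O(m^2\mathbf 1_{|\mu|\le1})$. If they agree, it is $O(m\mathbf 1_{|\mu|\le2m+1})$. Both satisfy \eqref{count}.

Let $k\ne0$. By attaching a unit square to each lattice point, we bound $\mathfrak n(\mu)$ by the area of $\{x\in\R^2:|x|\le2m,\ |\phi(x)-\mu|\le3\}$. On each side of the line through $0$ and $k$, use the coordinates
\[
p=|x|+|k-x|,\qquad q=|x|-|k-x|.
\]
Then $p^2-q^2=4|x||k-x|\le4|x|p$ and $p\le|k|+2|x|$. Hence the area element satisfies
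\[
dx=\frac{(p^2-q^2)\,dp\,dq}{4\sqrt{(p^2-|k|^2)(|k|^2-q^2)}}
\lesssim m\Big(1+\frac m{|k|}\Big)^{\frac12}\frac{dp\,dq}{\sqrt{(p-|k|)(|k|-|q|)}} .
\]
Both $p-|k|$ and $|k|-|q|$ lie in $[0,4m]$. The phase condition confines one of them to within distance $3$ of $\big||\mu|-|k|\big|$. Integration in that variable gives $O(\jb{|\mu|-|k|}^{-1/2})$, and integration in the other gives $O(m^{1/2})$. Since $m^{3/2}(1+m/|k|)^{1/2}\sim\nu(m,k)$, this proves \eqref{count}.

The values of $\phi$ on $|n|\le m$ lie in an interval of length $O(m)$. Summing the square of \eqref{count} over this interval bounds the first term in \eqref{countl2}. The second is at most a constant times $\sum_{\mu'\in\Z}\mathfrak n(\mu')\jb{\mu'-\mu}^{-1/2}$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The cubic count}

\begin{lemma}\label{lem:conv}
The estimates \eqref{conv2} and \eqref{conv3} hold.
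\end{lemma}

\begin{proof}
We have $\omega(\mu,n)^{-2\beta}\le\sum_\pm\jb{\mu\mp|n|}^{-2\beta}$. Since $2b>1$,
\[
\sum_{\mu\in\Z}\jb{\mu-x}^{-2b}\jb{x'-\mu}^{-2b'}\lesssim\jb{x'-x}^{-2b'}\qquad(x,x'\in\R).
\]
So each convolution is bounded by a constant times the sum of $\jb{\mu-\sum_j\pm|n_j|}^{-2b'}$ over all signs and all $n_j\in\cA_{M_j}$ with $\sum_jn_j=k$. The phases $\sum_j\pm|n_j|$ lie in an interval of length $O(M_*)$. The sum is therefore at most a constant times $M_*^{20\delta}$ times the largest number of tuples whose phase is within $1$ of a given number. For two frequencies, \eqref{count} gives \eqref{conv2}.

For three frequencies the count is symmetric in the scales, so assume $M_1\ge M_2\ge M_3$. If there are any tuples, then $M_1\sim M_2\vee\jb k$. It thus suffices to bound their number by a constant times
\begin{equation}\label{target}
M_*^\eps\,\nu(M_2,k)\,M_3^{\frac32}\sim M_*^{-1+\eps}(M_1M_2M_3)^{\frac32}\jb k^{-\frac12}.
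\end{equation}
Fix $n_3$, put $\ell=k-n_3$, and count $n_2$ by \eqref{count}. The number of tuples with phase within $1$ of $\mu$ is at most a constant times
\[
\sum_{\pm,\pm}\ \sum_{n_3\in\cA_{M_3}}\nu(M_2,\ell)\,\jb{\pm|n_3|\pm|\ell|-\mu}^{-\frac12}.
\]

\emph{Case 1: $\jb k\gg M_3$.} Here $\jb\ell\sim\jb k$. Applying \eqref{countl2} in $n_3$ gives $M_*^\eps\nu(M_2,k)\nu(M_3,k)$, which is comparable to \eqref{target}.

\emph{Case 2: $\jb k\lesssim M_3$.} Here $\jb\ell\lesssim M_3$. Restrict to $\ell\in\cA_L$ and apply \eqref{countl2} in $\ell$. This gives
\[
M_*^\eps M_2^2L^{-\frac12}\nu(L,k)\lesssim M_*^\eps M_2^2M_3^{\frac32}\jb k^{-\frac12}.
\]
Summing over $L\lesssim M_3$ yields \eqref{target}.
\end{proof}

\end{document}
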